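\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\OPT}{\mathrm{OPT}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\scope}{\operatorname{scope}}

\title{Tight Bounds for Online Hitting Set in Bounded VC-Dimension\\ via Expiring Copies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study Online Hitting Set on set systems of bounded VC-dimension. A set system on $n$ elements is known in advance, its ranges arrive one at a time, and each must be hit on arrival by an element that is bought irrevocably. The algorithm of Alon, Awerbuch, Azar, Buchbinder, and Naor is $O(\log^2 n)$-competitive on such systems. Even and Smorodinsky asked for either an $O(\log n)$-competitive algorithm or an $\Omega(\log^2 n)$ lower bound. Logarithmic ratios have since been obtained for several geometric families, but the general question has remained open.

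In this paper, we prove the $\Omega(\log^2 n)$ lower bound. It holds for unit costs, against randomized algorithms with unlimited computing power, and even if any two ranges share at most one element. In particular it holds in VC-dimension two, whereas VC-dimension one admits a $2$-competitive algorithm. More generally, the optimal ratio in VC-dimension $d$ is $\Theta(d\log^2 n)$ for $2\le d\le\sqrt{\log n}$. We also determine the effect of excluding a fixed bipartite subgraph from the incidence graph: the optimal ratio is $O(1)$ if the subgraph is a forest, and $\Theta(\log^2 n)$ otherwise.
\end{abstract}

\section{Introduction}

Many covering problems are easier than general set cover because their set systems are simple. The most widely used measure of simplicity is the \textbf{VC-dimension}, which is bounded for disks, boxes, halfspaces in fixed dimension, and most other families in computational geometry. We ask how much this property helps an algorithm that must cover requests as they arrive.

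\begin{problem}[Online Hitting Set]
We are given a set system $(U,\cR)$ with $|U|=n$, whose members $R\in\cR$ are non-empty and are called ranges. Some of the ranges are then requested, one at a time. After each request we may buy elements, and the elements bought so far must intersect every range requested so far. Purchases cannot be undone. The goal is to buy as few elements as possible.
\end{problem}

Alon, Awerbuch, Azar, Buchbinder, and Naor~\cite{AAABN09} gave a deterministic $O(\log n\log|\cR|)$-competitive algorithm. A system of VC-dimension $d$ has at most $(n+1)^d$ ranges~\cite{Sau72}, so on such a system the ratio is $O(d\log^2 n)$. Intervals on a line already force a ratio of $\Omega(\log n)$~\cite{ES14}.

Even and Smorodinsky~\cite{ES14} obtained the ratio $O(\log n)$ for intervals, halfplanes and unit disks, and they closed their paper with two open problems. The first concerned disks of arbitrary radii, and was recently resolved by Zhou, Cao, and Zhang~\cite{ZCZ26}. The second asks for a logarithmic ratio on \emph{every} set system of bounded VC-dimension, or else for a lower bound of $\Omega(\log^2 n)$. It was raised again by De, Singh, and T\'oth~\cite{DST25}. To our knowledge, no lower bound above $\Omega(\log n)$ has been published for bounded VC-dimension. The recent bound of Levin~\cite{Lev26}, which gives $\Omega(\log^2 n/\log\log n)$ with polynomially many ranges, is stated for unrestricted set systems. This leads to two questions:

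\begin{quote}
\textbf{Question 1:} Is the optimal competitive ratio in bounded VC-dimension $\Theta(\log n)$, $\Theta(\log^2 n)$, or something in between?

\medskip
\textbf{Question 2:} How does the answer change under stronger sparsity assumptions, such as small intersections, low degree, or an excluded subgraph?
\end{quote}

\subsection{Our Results}

We resolve Question 1, and we answer Question 2 for each of the three assumptions it lists. All of our lower bounds hold against randomized algorithms and need no complexity assumption.

\begin{theorem}\label{thm:main}
For every sufficiently large $n$, there is a set system on $n$ elements in which any two ranges share at most one element, and on which every randomized online algorithm has competitive ratio $\Omega(\log^2 n)$. This system has VC-dimension at most $2$.

More generally, for $2\le d\le\sqrt{\log n}$, the optimal competitive ratio on set systems of VC-dimension at most $d$ is $\Theta(d\log^2 n)$, both for deterministic and for randomized algorithms.
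\end{theorem}

The condition $d\ge2$ cannot be dropped: in VC-dimension one there is a deterministic $2$-competitive algorithm (Proposition~\ref{prop:vc1}). We derive Theorem~\ref{thm:main} from a finer bound that also controls the \emph{degree}, which is the largest number of ranges containing one element.

\begin{theorem}\label{thm:degree}
There are absolute constants $c_0>0$ and $n_0$ with the following property. Let $n\ge n_0$, let $d$ be an integer with $2\le d\le\sqrt{\log n}$, and let $\log^3 n\le\Delta\le n^d$. Then there is a set system on $n$ elements such that
\begin{enumerate}
\item any two ranges share at most $d-1$ elements,
\item every element lies in at most $\Delta$ ranges, and
\item every randomized online algorithm has competitive ratio at least $c_0\log n\log\Delta$.
\end{enumerate}
\end{theorem}

This matches the known $O(\log n\log\Delta)$ upper bound (Proposition~\ref{prop:upper}). It also bears on shallow cell complexity, the parameter behind the $O(\log n\log\log n)$-competitive algorithm of Hathcock, Subramanian, Umboh, and Zlatin~\cite{HSUZ26} for connectivity augmentation.

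\begin{corollary}\label{cor:scc}
For $\log^3 n\le\varphi\le n^2$, there is a set system of VC-dimension at most $2$ and shallow cell complexity at most $\varphi$ on which every randomized algorithm has ratio $\Omega(\log n\log\varphi)$.
\end{corollary}

Thus polylogarithmic shallow cell complexity is not enough, by itself, to obtain a ratio of $o(\log n\log\log n)$. Finally, we classify the set systems defined by one excluded subgraph.

\begin{theorem}\label{thm:excluded}
Fix a bipartite graph $B$, and consider the set systems whose incidence graph has no subgraph isomorphic to $B$. The optimal competitive ratio on these systems, deterministic or randomized, is $O(1)$ if $B$ is a forest and $\Theta(\log^2 n)$ otherwise.
\end{theorem}

Our hard instances are obtained by the probabilistic method and are not geometric. We do not determine the ratio for a specific family such as halfspaces in $\mathbb{R}^4$, and we do not treat $d>\sqrt{\log n}$.

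\subsection{Our Techniques}

Our construction resembles the central device of~\cite{HSUZ26}. Those authors fix in advance a universe with many copies of each element, and they treat the time at which a copy becomes usable as one more coordinate. A family of requests that evolves with the input thereby becomes a static set system, whose complexity can be bounded. They use this device to design an algorithm. Our adversary uses a similar one, with expiry in place of activation. The construction has three parts.

\subsubsection{From expiring purchases to a static set system}

Imagine a game with $h$ phases in which a random half of the usable elements expires after every phase. Suppose that in each phase the adversary can force the algorithm to own $\Omega(\ell\cdot\OPT)$ unexpired elements. Then the algorithm loses $\Omega(\ell\cdot \OPT)$ elements per phase, and its competitive ratio is $\Omega(h\ell)$. We aim for $h$ and $\ell$ both logarithmic.

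To simulate expiry, we give each element an additional coordinate $x\in\{0,1\}^h$. The adversary holds a random string $\omega\in\{0,1\}^h$, and an element expires after the first phase $j$ with $x_j\ne\omega_j$. Requests contain only unexpired elements. The set system contains the requests for all values of $\omega$, so it is fixed before the game starts. A product with a binary tree of this kind is also used in the conditional lower bound of Feige and Korman~\cite{Kor04}.

\subsubsection{Forcing purchases with private information retrieval}

An algorithm with unlimited computing power can answer any batch of requests by buying an optimal solution, so one batch cannot force more than $\OPT$ purchases. We therefore need $T=h\ell$ batches, each of which defeats the answers to the previous ones, while a single solution satisfies them all. This is delicate because $T$ is at least of order $\log^2 n$, whereas an element is described by only $\log n$ bits.

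We use the two-server private information retrieval scheme of Chor, Goldreich, Kushilevitz, and Sudan~\cite{CGKS98}. It encodes $T$ secret symbols as short labels on a set of sites, so that each symbol can be read from any pair of sites in a perfect matching. Batch $t$ reveals the $t$th symbol and demands labels consistent with it on every pair of the $t$th matching. We express this demand by the complementary-sets gadget of Lund and Yannakakis~\cite{LY94}. Since the symbol is fresh, a short list of labels bought earlier is unlikely to be consistent with it.

\subsubsection{Using copies to make the system sparse}

So far, the requests overlap heavily. We replace each element by $D$ copies, and each request by many ranges that take one random copy of each of its elements. The optimum grows by a factor of $D$. We show that the algorithm must also buy copies in bulk, unless it already owns more than $\ell D$ elements at the two sites concerned. For large $D$, few of the sampled ranges have large intersections or lie on short cycles, and we delete those that do, as in Erd\H{o}s's construction of graphs of large girth~\cite{Erd59}. Kumar, Arya, and Ramesh~\cite{KAR00} used copies and random choices to reduce intersections in the offline setting.

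\subsection{Related Work}

\paragraph{Lower bounds for Online Set Cover}
Hitting set and set cover are the same problem with the roles of elements and sets exchanged, and we state all bounds for $n$ elements and $m$ ranges. Alon et al.~\cite{AAABN09} proved a deterministic lower bound of $\Omega(\log n\log m/(\log\log n+\log\log m))$ for a wide range of parameters. Feige and Korman~\cite{Kor04} proved an $\Omega(\log n\log m)$ bound for polynomial-time algorithms, assuming $\mathrm{NP}\not\subseteq\mathrm{BPP}$. For randomized algorithms without a time limit, Doron-Arad and Naor~\cite{DN26} ruled out ratios of $O(\log n\log^{1/2-\varepsilon}m)$. Levin~\cite{Lev26} then proved the bound $\Omega(\log n\log m/(\log\log n+\log\log m))$ for such algorithms. His is the closest earlier result to ours.

\paragraph{Structured set systems}
Offline, the integrality gap in VC-dimension $d$ is $O(d\log\OPT)$ by the $\varepsilon$-net theorem~\cite{HW87}, and random constructions show that the logarithm is needed already for $d=2$~\cite{KPW92}. Online, logarithmic ratios are known for the families of~\cite{ES14}, for squares~\cite{DST25}, and for disks~\cite{ZCZ26}. Bhore, Gupta, and Kumar~\cite{BGK26} announced online bounds in terms of VC-dimension and shallow cell complexity. Their preprint was withdrawn, and we use nothing from it.

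\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains definitions and the known upper bound. In Section~\ref{sec:game}, we define the adversary and prove a lower bound for every set system with a certain soundness property. In Section~\ref{sec:sparse}, we construct sparse systems with this property and prove Theorems~\ref{thm:main} and~\ref{thm:degree}. Section~\ref{sec:easy} gives the two constant-competitive algorithms and completes the proof of Theorem~\ref{thm:excluded}.

\section{Preliminaries}\label{sec:prelim}

We write $\log$ for $\log_2$ and $[k]$ for $\{1,\dots,k\}$.

\subsection{Set Systems}

A \emph{trace} of $\cR$ on $W\subseteq U$ is a set $R\cap W$ with $R\in\cR$. The set $W$ is \emph{shattered} if all of its subsets are traces, and the \emph{VC-dimension} is the largest size of a shattered set. We say that the \emph{shallow cell complexity} is at most $\varphi$ if, for every $W$ and $\kappa$, there are at most $|W|\varphi$ non-empty traces on $W$ of size at most $\kappa$. In general $\varphi$ may depend on $|W|$ and $\kappa$, but our bound will not. The \emph{incidence graph} is the bipartite graph joining each range to its elements.

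\begin{proposition}\label{prop:basic}
If any two distinct ranges share at most $d-1$ elements, then the VC-dimension is at most $d$. If the degree is at most $\Delta$, then the shallow cell complexity is at most $\Delta$.
\end{proposition}
\begin{proof}
Suppose that $W$ is shattered and $|W|=d+1$. Two ranges with traces $W$ and $W\setminus\{p\}$, for some $p\in W$, are distinct and share $d$ elements. For the second claim, at most $|W|\Delta$ ranges meet $W$.
\end{proof}

\subsection{Competitive Analysis}

Let $\OPT$ be the minimum size of a hitting set for the requested ranges. A randomized algorithm is \emph{$\alpha$-competitive} if it buys at most $\alpha\cdot\OPT$ elements in expectation on every request sequence fixed in advance. The following upper bound is standard (see~\cite{BN09}). We include the short proof.

\begin{proposition}\label{prop:upper}
Set systems of degree at most $\Delta$, where $\Delta\ge2$, admit a randomized $O(\log n\log\Delta)$-competitive algorithm.
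\end{proposition}
\begin{proof}
By~\cite{AAABN09}, one can maintain a non-decreasing vector $x\ge0$ that has total value $O(\log n)\cdot\OPT$ and gives value at least $1$ to every requested range. Draw independent uniform thresholds $\theta_p\in[0,1]$, and buy $p$ once $x_p\ln\Delta\ge\theta_p$. If a request is still not hit, buy any one of its elements. This happens with probability at most $1/\Delta$ per request, and there are at most $\Delta\cdot\OPT$ distinct requests.
\end{proof}

We use two Chernoff bounds for a sum $Z$ of independent indicator variables. If $\E Z\ge\mu$, then $\Pr[Z<\mu/2]\le e^{-\mu/8}$. If $s\ge6\,\E Z$, then $\Pr[Z\ge s]\le2^{-s}$.

\section{An $\Omega(h\ell)$ lower bound from expiring copies}\label{sec:game}

Throughout this section, $h$, $\ell$ and $D$ are positive integers. The game has $T=h\ell$ \emph{steps}, grouped into $h$ \emph{phases} of $\ell$ steps each, so that step $t$ lies in phase $\lceil t/\ell\rceil$. Let $q$ be the smallest power of two with $q\ge8\ell^2$, and let $G=\mathbb{Z}_2^{\log q}$. Note that $\gamma+\gamma=0$ for all $\gamma\in G$.

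\subsection{Encoding a long secret by short labels}

The next lemma restates the two-server scheme of~\cite{CGKS98}.

\begin{lemma}\label{lem:pir}
Let $a=\lceil T^{1/3}\rceil$. There are a set $V$ of $N=8^a$ \emph{sites}, a set $\Sigma$ of $q^{3a+1}$ \emph{labels}, and, for each $t\in[T]$, a perfect matching $M_t$ on $V$ and a surjection $g_t:\Sigma\to G$ with the following property. For every $z\in G^T$ there is a labelling $\lambda_z:V\to\Sigma$ such that
\[
g_t(\lambda_z(u))+g_t(\lambda_z(u'))=z_t\qquad\text{for all $t\in[T]$ and all $uu'\in M_t$.}
\]
\end{lemma}
\begin{proof}
Identify the steps with distinct triples in $[a]^3$, and regard $z$ as an array indexed by $[a]^3$ whose unused entries are zero. A site is a triple $u=(A_1,A_2,A_3)$ of subsets of $[a]$. Define
\[
f(u)=\sum_{(i_1,i_2,i_3)\in A_1\times A_2\times A_3}z_{i_1i_2i_3}.
\]
For $r\in[3]$ and $i\in[a]$, the \emph{flip} $(r,i)$ changes whether $i$ belongs to $A_r$. Let $\Sigma=G^{3a+1}$, with one coordinate named $0$ and one coordinate for each flip. The label $\lambda_z(u)$ has $f(u)$ in coordinate $0$. In coordinate $(r,i)$, it has the value of $f$ at the site obtained from $u$ by the flip $(r,i)$.

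For $t=(i_1,i_2,i_3)$, let $M_t$ match $u$ with the site $u'$ obtained by applying all three flips $(1,i_1)$, $(2,i_2)$, $(3,i_3)$. Set
\[
g_t(y)=y_0+y_{(1,i_1)}+y_{(2,i_2)}+y_{(3,i_3)}.
\]
Consider the eight sites obtained from $u$ by applying a subset of these three flips. The value $g_t(\lambda_z(u))$ sums $f$ over the four that use at most one flip, and $g_t(\lambda_z(u'))$ sums $f$ over the other four. In the total, the entry $z_{k_1k_2k_3}$ occurs $\nu_1\nu_2\nu_3$ times, where $\nu_r=1$ if $k_r=i_r$ and $\nu_r\in\{0,2\}$ otherwise. Only $z_t$ occurs an odd number of times, so the total is $z_t$.
\end{proof}

We fix an order $(u,u')$ on each pair $uu'$ of each matching.

\subsection{The universe and the tests}

A \emph{slot} is a triple $(u,y,x)$ consisting of a site, a label, and a time coordinate $x\in\{0,1\}^h$. Let $X=V\times\Sigma\times\{0,1\}^h$ be the set of slots. The universe $U=X\times[D]$ contains $D$ \emph{copies} of every slot.

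\begin{definition}[Tests and probes]
A \emph{test} is a tuple $\sigma=(t,uu',w,\zeta)$, where $t$ is a step in some phase $j$, $uu'\in M_t$, $w\in\{0,1\}^{j-1}$ and $\zeta\in G$. Its \emph{scope} consists of the elements whose site is $u$ or $u'$ and whose time coordinate begins with $w$. The scope does not depend on $\zeta$.

A \emph{probe} for $\sigma$ is specified by a set $Q\subseteq G$ and a function $c:X\to[D]$. It consists of the copy $(\xi,c(\xi))$ of every slot $\xi$ in
\[
\{(u,y,x): g_t(y)\in Q\}\ \cup\ \{(u',y,x): g_t(y)+\zeta\notin Q\}
\]
whose time coordinate $x$ begins with $w$.
\end{definition}

Every probe is non-empty because $g_t$ is surjective. For $Y\subseteq\scope(\sigma)$ and $\gamma\in G$, let $\alpha_Y(\gamma)$ be the number of elements of $Y$ with site $u$ and a label $y$ satisfying $g_t(y)=\gamma$. Define $\beta_Y(\gamma)$ in the same way for the site $u'$.

\begin{definition}[Soundness]
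A set $Y\subseteq\scope(\sigma)$ \emph{agrees with $\sigma$} if there is a $\gamma\in G$ with
\[
\alpha_Y(\gamma)>D/2\qquad\text{and}\qquad\beta_Y(\gamma+\zeta)>D/2.
\]
A family $\cR_\sigma$ of probes for $\sigma$ is \emph{sound} if every $Y\subseteq\scope(\sigma)$ that has size at most $\ell D$ and hits all probes of $\cR_\sigma$ agrees with $\sigma$.
\end{definition}

The goal of this section is the following theorem.

\begin{theorem}\label{thm:game}
Suppose that $\cR_\sigma$ is a sound family for every test $\sigma$, and let $\cR=\bigcup_\sigma\cR_\sigma$. Then every randomized online algorithm for $(U,\cR)$ has competitive ratio at least $h\ell/40$.
\end{theorem}

\subsection{The adversary}

The adversary draws $z\in G^T$ and $\omega\in\{0,1\}^h$ uniformly and independently. Write $\omega_{<j}$ for the first $j-1$ bits of $\omega$. In step $t$ of phase $j$, the adversary requests, in a fixed order, all probes of the families
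\[
\cR_\sigma,\qquad \sigma=(t,uu',\omega_{<j},z_t),\quad uu'\in M_t .
\]
An element is \emph{live} in phase $j$ if its time coordinate begins with $\omega_{<j}$. The scopes of the $N/2$ tests used in a step partition the live elements.

\begin{lemma}[Completeness]\label{lem:complete}
For all $z$ and $\omega$, we have $\OPT\le ND$.
\end{lemma}
\begin{proof}
Take all $D$ copies of the slot $(u,\lambda_z(u),\omega)$ for every site $u$. Consider a probe requested for the pair $uu'$ in step $t$, and let $Q$ be its subset of $G$. If $g_t(\lambda_z(u))\in Q$, then the probe contains a copy of $(u,\lambda_z(u),\omega)$. Otherwise Lemma~\ref{lem:pir} gives $g_t(\lambda_z(u'))+z_t=g_t(\lambda_z(u))\notin Q$, so the probe contains a copy of $(u',\lambda_z(u'),\omega)$.
\end{proof}

For the next two lemmas, fix a deterministic algorithm. Probabilities refer to $z$ and $\omega$.

\begin{lemma}[One step]\label{lem:step}
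Fix a step $t$ in phase $j$ and a pair $uu'\in M_t$, and let $\sigma=(t,uu',\omega_{<j},z_t)$. Let $Y^-$ and $Y^+$ be the sets of elements of $\scope(\sigma)$ that the algorithm owns just before and just after step $t$. Then
\[
\E\big[|Y^+|-|Y^-|\big]\ \ge\ \frac D4\Big(\frac12-\Pr\big[|Y^+|>\ell D\big]\Big).
\]
\end{lemma}
\begin{proof}
Define
\[
\Gamma=\{\gamma:\alpha_{Y^-}(\gamma)>D/4\},\qquad \Gamma'=\{\gamma:\beta_{Y^-}(\gamma)>D/4\}.
\]
Call the algorithm \emph{lucky} if $|Y^-|\le\ell D$ and $z_t$ lies in the sumset $\Gamma+\Gamma'$. If $|Y^-|\le\ell D$, then $|\Gamma|+|\Gamma'|\le4\ell$, and so $|\Gamma+\Gamma'|\le|\Gamma||\Gamma'|\le4\ell^2$. The set $Y^-$ is determined by $z_1,\dots,z_{t-1}$ and $\omega_{<j}$, and $z_t$ is uniform and independent of these. Hence the algorithm is lucky with probability at most $4\ell^2/q\le1/2$.

Suppose now that the algorithm is not lucky and that $|Y^+|\le\ell D$. Since $Y^-\subseteq Y^+$, we get $z_t\notin\Gamma+\Gamma'$. The set $Y^+$ hits all probes of $\cR_\sigma$. By soundness, there is a $\gamma$ such that both $\alpha_{Y^+}(\gamma)$ and $\beta_{Y^+}(\gamma+z_t)$ exceed $D/2$. As $\gamma+(\gamma+z_t)=z_t$, either $\gamma\notin\Gamma$ or $\gamma+z_t\notin\Gamma'$. One of the two counts was therefore at most $D/4$ before the step, which gives $|Y^+|-|Y^-|\ge D/4$.

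This case has probability at least $1/2-\Pr[|Y^+|>\ell D]$, and in all other cases $|Y^+|-|Y^-|\ge0$.
\end{proof}

\begin{lemma}[One phase]\label{lem:phase}
Let $L_j$ be the number of elements that are live in phase $j$ and that the algorithm owns at the end of that phase. Then $\E L_j\ge\ell ND/20$.
\end{lemma}
\begin{proof}
Fix a step of phase $j$. The sets $Y^+$ of its $N/2$ pairs are disjoint, and their total size is at most $L_j$. By Markov's inequality, the probabilities $\Pr[|Y^+|>\ell D]$ sum to at most $\E L_j/(\ell D)$. Summing Lemma~\ref{lem:step} over the pairs, the expected number of live elements bought in this step is at least
\[
\frac D4\Big(\frac N4-\frac{\E L_j}{\ell D}\Big).
\]
Summing over the $\ell$ steps of the phase gives $\E L_j\ge\ell ND/16-\E L_j/4$, which is the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:game}]
First consider a deterministic algorithm. An element counted by $L_j$ \emph{expires} after phase $j$ if the $j$th bit of its time coordinate differs from $\omega_j$. The requests of phases $1,\dots,j$ do not depend on $\omega_j$. Hence the expected number of owned elements that expire after phase $j$ is $\E L_j/2$. An expired element is never live again, so it expires only once. By Lemma~\ref{lem:phase}, the algorithm buys at least $h\ell ND/40$ elements in expectation.

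For a randomized algorithm, this bound holds for every fixing of its coins, and hence on average over them. So there is a fixed pair $(z,\omega)$ on which its expected cost is at least $h\ell ND/40$. Lemma~\ref{lem:complete} completes the proof.
\end{proof}

\section{Sound set systems that are sparse}\label{sec:sparse}

It remains to choose sound families whose union is sparse. We first show that random families are sound with room to spare. We then use this room to delete the probes that violate sparsity.

Let $n$ be large, set $D=\lceil\sqrt n\,\rceil$, and assume that
\begin{equation}\label{eq:params}
1\le h\le(\log n)/200,\qquad 1\le\ell\le\log^{3/2}n .
\end{equation}
Then $T\le\log^{5/2}n$ and $q<16\ell^2$. It follows that $N$ and $|\Sigma|$ are at most $2^{O(\log^{5/6}n\,\log\log n)}=n^{o(1)}$. Writing $\tau$ for the number of tests, we obtain
\begin{equation}\label{eq:sizes}
|X|=N|\Sigma|2^h\le2^hn^{o(1)},\qquad \tau\le TNq2^h\le2^hn^{o(1)},
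\end{equation}
uniformly over the parameters in~\eqref{eq:params}. In particular, $|X|$ and $\tau$ are at most $n^{1/100}$, and $|U|<n$. At the end we add elements that lie in no range, so that the universe has size exactly $n$. This does not affect the lower bound.

\subsection{Sampling the probes}

A \emph{random probe} for a test is obtained by choosing $Q\subseteq G$ and $c:X\to[D]$ uniformly and independently.

\begin{lemma}\label{lem:miss}
Let $Y\subseteq\scope(\sigma)$ have size at most $\ell D$, and suppose that $Y$ does not agree with $\sigma$. Then a random probe for $\sigma$ is disjoint from $Y$ with probability at least $e^{-\ell}$.
\end{lemma}
\begin{proof}
For $\gamma\in G$, the \emph{part} $\gamma$ of the scope consists of its elements at $u$ with $g_t(y)=\gamma$ and its elements at $u'$ with $g_t(y)=\gamma+\zeta$. The parts partition the scope, and the probe makes independent choices in different parts.

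If $\gamma\in Q$, then within part $\gamma$ the probe uses only elements at $u$, and it contains each of them with probability $1/D$. By a union bound, it meets $Y$ there with probability at most $\min\{1,\alpha_Y(\gamma)/D\}$. The case $\gamma\notin Q$ is symmetric. So the probe meets $Y$ in part $\gamma$ with probability at most
\[
s_\gamma=\tfrac12\min\{1,\alpha_Y(\gamma)/D\}+\tfrac12\min\{1,\beta_Y(\gamma+\zeta)/D\}.
\]
Since $Y$ does not agree with $\sigma$, we have $s_\gamma\le3/4$. The inequality $1-s\ge e^{-2s}$ holds on $[0,3/4]$ by convexity, because it holds at both endpoints. Therefore the probe misses $Y$ with probability at least
\[
\prod_\gamma(1-s_\gamma)\ \ge\ \exp\Big(-2\sum_\gamma s_\gamma\Big)\ \ge\ e^{-|Y|/D}\ \ge\ e^{-\ell}.\qedhere
\]
\end{proof}

For every test, independently draw
\[
K=\lceil16\,e^{\ell}\ell D\ln n\rceil\ \le\ 17\,e^\ell\ell D\ln n
\]
random probes. We call these $\tau K$ probes the \emph{samples}.

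\begin{lemma}[Robust soundness]\label{lem:robust}
With probability at least $3/4$, the following holds. After any set of fewer than $e^{-\ell}K/2$ samples is deleted, the remaining samples of every test form a sound family.
\end{lemma}
\begin{proof}
Fix a test $\sigma$ and a set $Y$ as in Lemma~\ref{lem:miss}. By the Chernoff bound, the probability that fewer than $e^{-\ell}K/2$ samples of $\sigma$ miss $Y$ is at most $\exp(-e^{-\ell}K/8)\le n^{-2\ell D}$. Since $|U|<n$, there are at most $n^{\ell D}$ subsets of $U$ of size at most $\ell D$. The probability of a failure for some $\sigma$ and $Y$ is thus at most $\tau n^{-\ell D}\le1/4$. If there is no failure, then after the deletion every such $Y$ still misses a sample of its test.
\end{proof}

\subsection{Small intersections and low degree}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
Set
\[
h=\lfloor(\log n)/200\rfloor,\qquad \ell=\lceil(\ln\Delta)/100\rceil .
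\]
These values satisfy~\eqref{eq:params}, because $\Delta\le n^d$ and $d\le\sqrt{\log n}$. Also, $e^\ell\le e\Delta^{1/100}$.

\emph{Degree.} An element lies in the scope of exactly $Tq$ tests: for each step there is one pair containing its site and one prefix of its time coordinate, and there are $q$ values of $\zeta$. Each sample of such a test contains the element with probability $1/(2D)$. Its expected degree is therefore
\[
\frac{TqK}{2D}=O(\ell^4e^\ell\log^2n)=O(\Delta^{1/50+2/3}),
\]
where we used $\log^3n\le\Delta$. For large $n$ this is at most $\Delta/6$. By the Chernoff bound, the probability that some element lies in $\Delta$ or more samples is at most $n2^{-\Delta}\le1/4$.

\emph{Intersections.} Call a sample \emph{bad} if it shares at least $d$ elements with another sample. A probe contains at most one copy of each slot. So if two samples share $d$ elements, then their functions $c$ agree on $d$ distinct slots, which has probability at most $(|X|/D)^d$. The expected number of bad samples is thus at most $(\tau K)^2(|X|/D)^d$. By Markov's inequality, the probability of having $e^{-\ell}K/2$ or more bad samples is at most
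\[
2e^\ell\tau^2K\Big(\frac{|X|}{D}\Big)^d\ \le\ 34\,(\tau^2\ell\ln n)\;e^{2\ell}\,|X|^d\,D^{1-d}.
\]
We have $\tau^2\ell\ln n\le n^{3/100}$, $e^{2\ell}\le e^2n^{d/50}$ and $|X|^d\le n^{d/100}$. Since $d\ge2$, we also have $D^{1-d}\le n^{-d/4}$. The probability is therefore at most $34e^2n^{-d/5}$, which is at most $1/4$ for large $n$.

With probability at least $1/4$, neither of these two failures occurs and the conclusion of Lemma~\ref{lem:robust} holds. Fix such an outcome and delete all bad samples. The remaining ones satisfy the first two conditions of the theorem, and they form a sound family for every test. By Theorem~\ref{thm:game}, every randomized algorithm has ratio at least $h\ell/40=\Omega(\log n\log\Delta)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main} and Corollary~\ref{cor:scc}]
Apply Theorem~\ref{thm:degree} with $\Delta=n^d$. By Proposition~\ref{prop:basic}, the resulting system has VC-dimension at most $d$, and the lower bound is $\Omega(d\log^2n)$. For $d=2$, any two ranges share at most one element. The matching deterministic upper bound is that of~\cite{AAABN09}, since $|\cR|\le(n+1)^d$. For the corollary, take $d=2$ and $\Delta=\varphi$, and apply both parts of Proposition~\ref{prop:basic}.
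\end{proof}

\subsection{Large girth}

\begin{theorem}\label{thm:girth}
For every integer $k\ge2$ and every $n\ge n_0(k)$, there is a set system on $n$ elements whose incidence graph has no cycle of length at most $2k$, and on which every randomized algorithm has competitive ratio $\Omega(k^{-2}\log^2n)$.
\end{theorem}
\begin{proof}
Set $h=\lfloor(\log n)/(200k)\rfloor$ and $\ell=\lceil(\ln n)/(100k)\rceil$, which satisfy~\eqref{eq:params}. By~\eqref{eq:sizes}, for large $n$,
\[
\frac{\tau K|X|}{D}\ \le\ e^\ell\,4^h\,n^{o(1)}\ \le\ n^{1/(10k)}.
\]
Consider the incidence graph of the samples. A cycle of length $2s$ consists of distinct samples $P_1,\dots,P_s$ and distinct elements $p_1,\dots,p_s$ with $p_i\in P_i\cap P_{i+1}$, where indices are taken modulo $s$. Let $\xi_i$ be the slot of $p_i$, and let $c_i$ be the function $c$ of $P_i$. We have $\xi_{i-1}\ne\xi_i$, because $P_i$ contains at most one copy of each slot.

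For fixed samples and slots, the $2s$ values $c_i(\xi_{i-1})$ and $c_i(\xi_i)$ are therefore independent and uniform. The $s$ equalities $c_i(\xi_i)=c_{i+1}(\xi_i)$ all hold with probability $D^{-s}$. Hence the expected number of cycles of length at most $2k$ is at most
\[
\sum_{s=2}^k\Big(\frac{\tau K|X|}{D}\Big)^s\le k\,n^{1/10}.
\]
With probability at least $1/2$, there are at most $2kn^{1/10}<\sqrt n\le e^{-\ell}K/2$ such cycles. Fix an outcome in which this bound and the conclusion of Lemma~\ref{lem:robust} both hold, and delete one sample from each short cycle. The remaining families are sound, so Theorem~\ref{thm:game} gives a ratio of at least $h\ell/40$.
\end{proof}

\section{Constant ratios in VC-dimension one and for excluded forests}\label{sec:easy}

We finish by showing that the hypotheses of our lower bounds are best possible. Both arguments are elementary.

\subsection{VC-dimension one}

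\begin{proposition}\label{prop:vc1}
Set systems of VC-dimension at most $1$ admit a deterministic $2$-competitive algorithm.
\end{proposition}
\begin{proof}
If all of $\cR$ can be hit by at most two elements, buy them at the first request. Otherwise, every pair of elements is missed by some range. Write $\cR(p)$ for the set of ranges containing $p$, and let $p$ and $p'$ be distinct elements of a range $R$. Both $\emptyset$ and $\{p,p'\}$ are traces on $\{p,p'\}$. Since this pair is not shattered, one of $\cR(p)$ and $\cR(p')$ contains the other.

The sets $\cR(p)$ for $p\in R$ thus form a chain, so some $p^*\in R$ lies in every range that meets $R$. When $R$ is requested and is not yet hit, buy $p^*$. The requests that cause purchases are pairwise disjoint, so there are at most $\OPT$ of them.
\end{proof}

\subsection{Excluded subgraphs}

\begin{proof}[Proof of Theorem~\ref{thm:excluded}]
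Let $s$ be the number of vertices of $B$.

Suppose first that $B$ contains a cycle. The systems of Theorem~\ref{thm:girth} with $k=s$ exclude $B$, which gives the lower bound. For the upper bound, if a set of size $2s$ were shattered, then any $s$ of its elements would lie in at least $2^s$ common ranges. The incidence graph would then contain $K_{s,s}$, and hence $B$. So the VC-dimension is less than $2s$, and the algorithm of~\cite{AAABN09} is $O(\log^2n)$-competitive.

Suppose now that $B$ is a forest. Every graph of minimum degree at least $s$ contains $B$, by a greedy embedding. By repeatedly removing a vertex of minimum degree, we can therefore orient the incidence graph so that every out-degree is less than $s$. When a range is requested and is not yet hit, buy all of its out-neighbors, or any one of its elements if it has none. This costs at most $s$.

Charge such a request $R$ to an element $p\in R$ of an optimal solution. If the edge points from $R$ to $p$, then $p$ is bought and is never charged again. At most $s-1$ edges point away from $p$, and each range is charged at most once. Hence $p$ is charged at most $s$ times, and the algorithm is $s^2$-competitive.
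\end{proof}

\section*{AI Disclosure}
This paper, including its proofs, was written by an AI system. It has not been checked by a human referee.

\end{document}
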